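\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage[small,compact]{titlesec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\prob}[1]{\operatorname{Pr}\left[#1\right]}
\newcommand{\ex}[1]{\operatorname{E}\left[#1\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sample}{\mathsf{Sample}}

\title{Metric Linear Sampling via One Random Pivot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear sampling of a weighted graph keeps each edge independently, with probability proportional to its weight. Esfandiari and Mitzenmacher proved that if the weights obey the triangle inequality up to a factor $\lambda$, then a linear sampling of expected weight about $\beta$ can be drawn with $\tilde O((n+\beta)/\lambda)$ weight queries. We give a short, self-contained proof of their theorem. It uses the distances from one random vertex, rejection sampling, and one application of Chebyshev's inequality. It also removes all logarithmic factors, giving $O((n+\beta)/\lambda)$ expected queries and time.
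\end{abstract}

\section{Introduction}
In this paper we revisit the problem of sparsifying a graph whose edge weights are distances, while reading few of those distances. The input is a complete graph $G=(V,E)$ on $n\ge 2$ vertices with nonnegative weights, and a \emph{query} reveals the weight of one edge. The graph is \emph{$\lambda$-metric} for a known $\lambda\in(0,1]$, meaning that $\lambda w_{u,v}\le w_{u,c}+w_{c,v}$ for all vertices $u,v,c$, with the convention $w_{v,v}=0$. We write $W=\sum_{e\in E}w_e$ for the unknown total weight, and we assume $W>0$, since otherwise there is nothing to sample.

A uniform sample of the edges may overlook the few heavy edges that decide the value of an optimization problem. To avoid this, Esfandiari and Mitzenmacher~\cite{EM} introduced \emph{linear sampling}. For $\alpha>0$, let $H^\alpha$ be the random graph on $V$ in which, independently for each $e\in E$,
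\begin{itemize}
\item the edge $e$ is present with probability $\min\{1,\alpha w_e\}$, and
\item if it is present, its weight is $\max\{1,\alpha w_e\}$.
\end{itemize}
The expected total weight of $H^\alpha$ is $\alpha W$. Given a target $\beta>0$, to \emph{construct $H_\beta$} is to find an $\alpha$ with $\beta\le\alpha W\le2\beta$ and then draw $H^\alpha$. The main theorem of~\cite{EM} (Theorem~10 there) constructs $H_\beta$ with success probability at least $1-3/n$, using an expected
\begin{equation}\label{eq:old}
O\Big(n\log^2n+n\log^2\beta+\frac{\beta}{\lambda}+\frac{n\log n}{\lambda}\Big)
\end{equation}
queries. Its proof peels the graph into layers, one for each scale of weights. Each layer is a vertex cover of the heavy edges that remain, and is found by estimating degrees in a threshold graph. The layers supply an upper bound on every edge weight, which is then used for rejection sampling.

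We show that the distances from a single random vertex already supply good enough upper bounds. We call this vertex the \emph{pivot}, and let $D$ be the sum of its distances to all vertices. The cost of sampling is proportional to $D$, and so is our bound on the probability of misjudging $W$. Both are therefore controlled by the identity $\ex{D}=2W/n$. In particular, we never have to ensure that the pivot is a good one.

\subsection{Our Results}
We prove the following in Section~\ref{sec:sample}.
\begin{itemize}
\item One can construct $H_\beta$ with success probability at least $1-1/n$, using at most $(37n+12\beta)/\lambda$ expected queries and $O((n+\beta)/\lambda)$ expected time. This implies the bound~\eqref{eq:old} for all $n$, $\beta$ and $\lambda$.
\item As in~\cite{EM}, the window $[\beta,2\beta]$ can be narrowed to $[\beta,(1+\gamma)\beta]$ for any $\gamma\in(0,1]$. The expected cost becomes $O(n/(\gamma^2\lambda)+\beta/\lambda)$, with the same proof.
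\end{itemize}
The expectations include the runs in which the algorithm fails. For running times we use the model of~\cite{EM}, in which a query, an arithmetic operation, or the draw of a random variable (uniform or geometric) takes constant time.

\subsection{Other Related Work}
We keep the outline of~\cite{EM}: query each edge with a probability that is too large and then reject the excess, and choose $\alpha$ using a preliminary sample whose rate comes from a crude estimate of $W$. We dispense with the decomposition, the degree estimates, and the Chernoff and union bounds that support them.

The closest other work is that of Chechik, Cohen and Kaplan~\cite{CCK}, which treats $\lambda=1$. They derive sampling probabilities from the distances to a few random points, and they bound the variance of their estimators on average over those points. Both ideas reappear here. They also build a distribution on pairs that gives each pair probability at least a constant times $w_e/W$. With it they estimate $W$ within a factor $1\pm\eps$, with high probability, using $O(n+\eps^{-2}\log n)$ queries; this is a better dependence on $\eps$ than we need or prove. Their high probability bounds rest on a ``well positioned'' point, defined through median distances, which our argument does not require. A sequel~\cite{CCK2} extends their sampling of vertices to relaxed triangle inequalities. Neither paper states the linear sampling theorem.

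Indyk~\cite{Indyk} and Barhum, Goldreich and Shraibman~\cite{BGS} estimate the average distance in a metric from uniformly random pairs. Bachem et al.~\cite{BLHK} use the distances to one random center as a proposal distribution for $k$-means seeding. Skipping over unsampled edges by geometric jumps is a standard way to generate random graphs~\cite{BB}; it is combined with rejection in~\cite{MH}, and also in~\cite{EM}. Thus the ingredients below are familiar, and our contribution is the observation that one pivot and one identity suffice for the whole theorem.

\section{Providing a Linear Sampling}\label{sec:sample}
We first record three facts about the pivot. We then give a procedure that draws $H^\alpha$ for a given $\alpha$. To construct $H_\beta$ we call this procedure twice, once to estimate $W$ and once to produce the output.

\subsection{A Random Pivot}
Choose $c\in V$ uniformly at random. Using $n-1$ queries, compute $r_v=w_{c,v}$ for every $v\in V$, and let $D=\sum_{v\in V}r_v$. The same pivot is used throughout.

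\begin{lemma}\label{lm:pivot}
We have
\begin{enumerate}
\item[(a)] $w_{u,v}\le\frac{2}{\lambda}\max\{r_u,r_v\}$ for every edge $(u,v)$;
\item[(b)] $0<D\le W$;
\item[(c)] $\ex{D}=2W/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $\lambda w_{u,v}\le r_u+r_v$. If $D=0$, then (a) forces $W=0$, which we have excluded. Also, $D$ is the weight of the edges at $c$, so $D\le W$. Finally, each edge contains $c$ with probability $2/n$, which gives (c).
\end{proof}

\subsection{Constructing $H^\alpha$}
The \emph{owner} of an edge is its endpoint with the larger value of $r$, with ties broken by a fixed order on $V$. The procedure $\Sample(\alpha)$ sets $p_u=\min\{1,2\alpha r_u/\lambda\}$ for each vertex $u$ and takes two steps, using fresh independent coins.
\begin{enumerate}
\item Each vertex $u$ marks each of its $n-1$ edges with probability $p_u$.
\item Each edge $e$ that was marked by its owner $u$ is queried. It is then kept with probability $\min\{1,\alpha w_e\}/p_u$, and given weight $\max\{1,\alpha w_e\}$.
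\end{enumerate}

\begin{lemma}\label{lm:sample}
For every fixed pivot and every $\alpha>0$, the output of $\Sample(\alpha)$ is distributed exactly as $H^\alpha$. The number $N$ of marks satisfies $\ex{N}\le 2n\alpha D/\lambda$, and the procedure uses at most $N$ queries and $O(n+N)$ time.
\end{lemma}
\begin{proof}
If $u$ owns $e$, then $\min\{1,\alpha w_e\}\le p_u$ by Lemma~\ref{lm:pivot}(a). Hence the second step uses a valid probability, and $e$ is kept with overall probability $\min\{1,\alpha w_e\}$. Different edges use different coins, so they are kept independently.

Only marked edges are queried, and $\ex{N}=(n-1)\sum_u p_u\le 2n\alpha D/\lambda$. A vertex $u$ with $p_u>0$ moves from one of its marks to the next by a geometric jump with parameter $p_u$. The work is therefore constant per vertex and per mark.
\end{proof}

\subsection{Constructing $H_\beta$}
It remains to choose $\alpha$, and for this we estimate $W$. Given $\eps\in(0,1]$, run $\Sample(\alpha_0)$ with $\alpha_0=2/(\eps^2D)$. Let $T$ be the total weight of the resulting graph, and set
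\[
\hat W=\max\{T/\alpha_0,\;D\}.
\]
The maximum with $D$ serves only to limit the cost of the runs in which the estimate is wrong.

\begin{lemma}\label{lm:estimate}
Over the choice of the pivot and the sample, $\prob{|\hat W-W|>\eps W}\le 1/n$.
\end{lemma}
\begin{proof}
Fix the pivot $c$. An edge with $\alpha_0w_e>1$ contributes a constant to $T$, and every other edge contributes an independent Bernoulli variable. So $T$ has mean $\alpha_0W$ and variance at most $\alpha_0W$. Since $D\le W$, we have $|\hat W-W|\le|T/\alpha_0-W|$. By Chebyshev's inequality,
\[
\prob{|\hat W-W|>\eps W \;\middle|\; c}\le\frac{\alpha_0W}{(\eps\alpha_0W)^2}=\frac{D}{2W}.
\]
By Lemma~\ref{lm:pivot}(c), the right side averages to $1/n$ over $c$.
\end{proof}

We can now prove the main theorem. The case $\gamma=1$ constructs $H_\beta$.

\begin{theorem}\label{thm:main}
For any $\beta>0$ and $\gamma\in(0,1]$, one can compute a number $\alpha$ and a graph that, conditioned on $\alpha$, is distributed exactly as $H^\alpha$. With probability at least $1-1/n$ we have $\beta\le\alpha W\le(1+\gamma)\beta$. The expected number of queries is at most
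\[
n+\frac{36n}{\gamma^2\lambda}+\frac{12\beta}{\lambda},
\]
and the expected running time is of the same order.
\end{theorem}
\begin{proof}
Let $\eps=\gamma/(2+\gamma)$, so that $\frac{1+\eps}{1-\eps}=1+\gamma$ and $\gamma/3\le\eps\le1/3$. Compute $\hat W$ as above, set $\alpha=(1+\eps)\beta/\hat W$, and output $\Sample(\alpha)$. By Lemma~\ref{lm:sample}, the output is distributed as $H^\alpha$ whatever the pivot and the first sample were. Let $F$ be the event that $|\hat W-W|>\eps W$. By Lemma~\ref{lm:estimate} we have $\prob{F}\le1/n$, and outside $F$,
\[
\beta\le\alpha W\le\frac{1+\eps}{1-\eps}\,\beta=(1+\gamma)\beta.
\]

Next we bound the cost. The pivot takes $n-1$ queries. By Lemma~\ref{lm:sample}, the first call makes at most $2n\alpha_0D/\lambda\le36n/(\gamma^2\lambda)$ marks in expectation, and the second at most $2n\ex{\alpha D}/\lambda$. Outside $F$ we have $\alpha D\le2\beta D/W$. On $F$ we still have $\alpha D\le2\beta$, because $\hat W\ge D$. Hence
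\begin{align*}
\ex{\alpha D}&\le\frac{2\beta}{W}\ex{D}+2\beta\prob{F}\le\frac{6\beta}{n}. &&\text{By Lemmas~\ref{lm:pivot}(c) and~\ref{lm:estimate}}
\end{align*}
So the second call makes at most $12\beta/\lambda$ marks in expectation. The bounds on queries and time follow from Lemma~\ref{lm:sample}.
\end{proof}

\paragraph{Remark.}
It is noted in~\cite{EM} that the query bound can be made to hold with high probability. The same is true here, for an extra $O(n\log n)$ queries. Draw $\lceil\log_2n\rceil$ independent pivots and keep the one with the smallest $D$. The proofs above still apply, as they use Lemma~\ref{lm:pivot}(c) only as an upper bound. By Markov's inequality, now $D\le4W/n$ except with probability $1/n$. Let $M=36n/(\gamma^2\lambda)+16\beta/\lambda$. The first call makes at most $M$ marks in expectation, and so does the second when $D\le 4W/n$ and $F$ does not occur. The marks within a call are independent, so by Chebyshev's inequality such a call makes more than $2M$ of them with probability at most $1/M\le1/(36n)$. Thus, with probability at least $1-3/n$, the algorithm succeeds and uses $O(n\log n+M)$ queries and time.

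\section{Applications of Linear Sampling}
The applications in~\cite[Section 3]{EM} depend only on the distribution of $H_\beta$, so they can use Theorem~\ref{thm:main} without change. For example, it is shown there that for a suitable $\beta\in O(n\log n/\eps^2)$, with probability at least $1-1/n$, a $\phi$-approximate densest subgraph of $H_\beta$ is a $(\phi-2\eps)$-approximate densest subgraph of $G$, and likewise for maximum cut. Theorem~\ref{thm:main} provides this sample with $O(n\log n/(\lambda\eps^2))$ expected queries and time, without the additive $n\log^2n$ and $n\log^2\beta$ terms of~\eqref{eq:old}.

\section{Conclusion}
We have shown that linear sampling in a $\lambda$-metric graph needs only one random pivot and two calls to a rejection sampler. The triangle inequality enters only through the triangles that contain the pivot. We have not tried to optimize the constants, or the dependence of the first call on $\lambda$ and $\gamma$.

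\end{document}
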